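\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A monotonicity formula for Riesz transforms]{A monotonicity formula for Riesz transforms of non-integer homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Reguera and Tolsa which determines, for $d-1<s<d$, the size of the $L^2$ norm of the $s$-dimensional Riesz transform of a measure on a Cantor set in $\R^d$. The proof rests on a monotonicity formula for a nonlinear diffusion, which we solve as an ordinary differential equation in a Banach space. The geometry of the support plays no role, so we also recover the later theorem of Jaye, Nazarov, Reguera and Tolsa on general measures.
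\end{abstract}

\maketitle

\section{Introduction}

Let $d-1<s<d$. Reguera and Tolsa \cite{RT} showed that the $L^2$ norm of the $s$-dimensional Riesz transform of a measure on a Cantor set in $\R^d$ can be read off from the densities of the pieces of the set. The hard half of their theorem is the estimate from below. In this paper we obtain it by differentiating two integrals along a flow and comparing the derivatives.

We begin with the notation needed for the statement. Let $K(x)=x/|x|^{s+1}$ and, for a finite positive Borel measure $\mu$ in $\R^d$, put
$$\RR_\ve\mu(x)=\int_{|x-y|>\ve}K(x-y)\,d\mu(y),\qquad
\|\RR\mu\|_{L^2(\mu)}=\sup_{\ve>0}\|\RR_\ve\mu\|_{L^2(\mu)}.$$

The Cantor sets are built as follows. The family $\DD_0$ consists of one compact set $Q^0\subset\R^d$ of positive diameter. Each $Q\in\DD_j$ has finitely many children, which are compact subsets of $Q$, and $\DD_{j+1}$ is the family of all these children. We call the elements of $\DD=\bigcup_{j\geq0}\DD_j$ cubes, whatever their shape, and write $\ell(Q)=\diam(Q)$. For some fixed $c_{sep}>0$, we require that
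\begin{equation}\label{eqcantor}
\tfrac18\,\ell(Q)\leq\ell(Q')\leq\tfrac13\,\ell(Q),\qquad \dist(Q',Q'')\geq c_{sep}\,\ell(Q)
\end{equation}
whenever $Q'$ is a child of $Q$ and $Q''$ is a different child of $Q$. Then we set
$$E=\bigcap_{j\geq0}\,\bigcup_{Q\in\DD_j}Q,\qquad \Theta(Q)=\frac{\mu(Q)}{\ell(Q)^s}.$$
The result to be proved is the following.

\begin{theorem}[Reguera and Tolsa]\label{teomain}
Let $d\geq1$ and $d-1<s<d$. If $\mu$ is a finite Borel measure supported on $E$ with $\sup_{Q\in\DD}\Theta(Q)<\infty$, then
$$\|\RR\mu\|_{L^2(\mu)}^2\approx\sum_{Q\in\DD}\Theta(Q)^2\,\mu(Q),$$
with constants depending only on $s$, $d$ and $c_{sep}$.
\end{theorem}

The sum is a discrete form of the Wolff energy
$$\WW(\mu)=\int\!\!\int_0^\infty\theta(x,r)^2\,\frac{dr}r\,d\mu(x),\qquad\text{where }\ \theta(x,r)=\frac{\mu(B(x,r))}{r^s}$$
and $B(x,r)$ is the closed ball. Our argument works directly with $\WW(\mu)$ and gives the next theorem.

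\begin{theorem}\label{teogen}
Let $d\geq1$ and $d-1<s<d$. Let $\mu$ be a finite Borel measure with compact support in $\R^d$ such that $\theta(x,r)\leq C_0$ for all $x\in\supp\mu$ and $r>0$. Then
\begin{equation}\label{eqgen}
\WW(\mu)\lesssim\liminf_{\ve\to0}\|\RR_\ve\mu\|_{L^2(\mu)}^2\leq\sup_{\ve>0}\|\RR_\ve\mu\|_{L^2(\mu)}^2\lesssim\WW(\mu),
\end{equation}
with constants depending only on $s$ and $d$. If these quantities are finite, then $\RR_\ve\mu$ converges in $L^2(\mu)$ as $\ve\to0$.
\end{theorem}

In particular, Theorem \ref{teomain} also holds if $\RR\mu$ is understood as the limit of $\RR_\ve\mu$ in $L^2(\mu)$.

These statements are known, and our contribution is the proof of the lower bound. Mateu, Prat and Verdera \cite{MPV} treated $0<s<1$ by symmetrizing the kernel, a method that goes back to Melnikov \cite{Me}. The upper bound for all $0<s<d$ is due to Eiderman, Nazarov and Volberg \cite{ENV1}. Lower bounds on corner Cantor sets were obtained by Mateu and Tolsa \cite{MT} and by Tolsa \cite{T}. The proof of Theorem \ref{teomain} in \cite{RT} combines a corona decomposition, a touching point argument, a non-homogeneous $Tb$ theorem, and the variational method of \cite{ENV2}. For $d\geq2$, the lower bound in Theorem \ref{teogen} is, up to its formulation, the main estimate in the memoir of Jaye, Nazarov, Reguera and Tolsa \cite{JNRT}, who add blow-up arguments and non-existence theorems for reflectionless measures. We need none of these tools.

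As in \cite{RT} and \cite{JNRT}, there is a consequence for capacities. For a compact set $F$, let $\gamma_s(F)$ be the supremum of $|\langle T,1\rangle|$ over the distributions $T$ supported on $F$ with $\|K*T\|_\infty\leq1$, and let $\dot C_{\alpha,p}$ be the Riesz capacity of non-linear potential theory \cite{AH}.

\begin{coro}[\cite{JNRT}]
If $d\geq2$ and $d-1<s<d$, then $\gamma_s(F)\approx\dot C_{\frac23(d-s),\frac32}(F)$ for every compact set $F\subset\R^d$.
\end{coro}

Indeed, the inequality $\gtrsim$ is proved in \cite{ENV1}. For the converse, by \cite{P2} there is a measure $\mu$ on $F$ with $\theta\leq1$, $\|\RR\mu\|_{L^2(\mu)}^2\leq\mu(F)$ and $\mu(F)\approx\gamma_s(F)$. Theorem \ref{teogen} shows that $\nu=c\mu$ satisfies $\WW(\nu)\leq\nu(F)$ for a small $c=c(s,d)>0$. By Wolff's inequality \cite[Chapter 4]{AH}, any such $\nu$ satisfies $\nu(F)\lesssim\dot C_{\frac23(d-s),\frac32}(F)$.

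Let us describe the idea of the proof. Suppose that $\mu$ has a smooth density $\rho$, and write $\rho=Lu$, where $L=(-\Delta)^{(d+1-s)/2}$. Up to a constant factor, $\|\RR\mu\|_{L^2(\mu)}^2$ equals $\int|\nabla u|^2\rho\,dx$. Now let $u$ evolve by
$$\partial_\tau u=\frac1\rho,\qquad \rho=Lu.$$
A formal computation gives
\begin{equation}\label{eqidea}
\frac d{d\tau}\int|\nabla u|^2\rho\,dx=-\iint\frac{|\nabla u(x)-\nabla u(y)|^2}{\rho(x)}\,k(x-y)\,dx\,dy,
\end{equation}
where $k$ is the kernel of $L$. This kernel is positive because $s>d-1$. The Wolff energy is bounded by a cubic Littlewood--Paley integral $J(u)$, and the derivative of $J(u)$ is at most a constant times the double integral in \eqref{eqidea}. Since the flow drives $J(u)$ to zero, the lower bound follows by integration in $\tau$. To make this rigorous we truncate $k$ and add a small constant to $\rho$. The flow then becomes an ordinary differential equation, and \eqref{eqidea} remains exact.

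Proving an inequality by following a diffusion is the method of Bakry and \'Emery \cite{BE}; see \cite{DZ} for a discussion of it in the fractional setting. The idea of combining the first variation of $\int|\RR\mu|^2d\mu$ with the positivity properties of the fractional Laplacian comes from \cite{ENV2}, and it is what suggested \eqref{eqidea}. We have not found this identity in the literature.

The plan of the paper is this. Section 2 compares the two forms of the Wolff energy, proves the upper bound, and introduces some operators. The flow is studied in Section 3, which is the core of the argument. In Section 4 we deduce the lower bound for smooth densities, and in Section 5 we pass to general measures.

\section{Preliminaries}

The constants implicit in $\lesssim$ and $\approx$ depend only on $s$ and $d$, except in Subsection \ref{subcubes}, where they may also depend on $c_{sep}$. Norms $\|\cdot\|_p$ are taken with respect to Lebesgue measure.

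\subsection{Cubes and the Wolff energy}\label{subcubes}

By Fubini's theorem,
\begin{equation}\label{eqtriple}
\WW(\mu)=\frac1{2s}\iiint\frac{d\mu(x)\,d\mu(y)\,d\mu(z)}{\max(|x-y|,|x-z|)^{2s}}.
\end{equation}

\begin{lemma}\label{lemcubes}
If $\mu$ is a finite measure supported on $E$, then
$$\WW(\mu)\approx\sum_{Q\in\DD}\Theta(Q)^2\mu(Q)\qquad\text{and}\qquad\sup_{x\in E,\,r>0}\theta(x,r)\lesssim\sup_{Q\in\DD}\Theta(Q).$$
\end{lemma}

\begin{proof}
Fix $x\in E$. Let $Q_j$ be the cube of $\DD_j$ containing $x$, and let $\ell_j=\ell(Q_j)$. For $r\in[\ell_j,2\ell_j]$ we have $\Theta(Q_j)\leq2^s\theta(x,r)$, and these intervals are disjoint. On the other hand, $\dist(x,E\setminus Q_j)\geq c_{sep}\ell_j$ by \eqref{eqcantor}. Hence $\theta(x,r)\lesssim\Theta(Q_j)$ for $c_{sep}\ell_{j+1}\leq r<c_{sep}\ell_j$. Also, $\theta(x,r)\leq(\ell_0/r)^s\,\Theta(Q^0)$ for $r\geq c_{sep}\ell_0$. This proves the second assertion, and shows that
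$$\int_0^\infty\theta(x,r)^2\,\frac{dr}r\approx\sum_{j\geq0}\Theta(Q_j)^2.$$
Integration with respect to $\mu$ gives the first one.
\end{proof}

The number of children of a cube is bounded in terms of $d$ and $c_{sep}$. So the term of $Q^0$ in the sum is controlled by those of its children, and it does not matter whether $Q^0$ is counted in $\DD$.

\subsection{The estimate from above}

For completeness we include the symmetrization argument of \cite{MPV} and \cite{ENV1}. Given an odd vector kernel $N$, consider the symmetric function
$$p_N(x,y,z)=N(x-y)\cdot N(x-z)+N(y-x)\cdot N(y-z)+N(z-x)\cdot N(z-y).$$
If $|N|*\mu$ is bounded, then
\begin{equation}\label{eqsym}
\int|N*\mu|^2\,d\mu=\frac13\iiint p_N(x,y,z)\,d\mu(x)\,d\mu(y)\,d\mu(z).
\end{equation}

\begin{lemma}\label{lemupper}
If $\mu$ is a finite measure with $\WW(\mu)<\infty$ and $0<\delta<\ve$, then
$$\|\RR_\delta\mu-\RR_\ve\mu\|_{L^2(\mu)}^2\lesssim\int\!\!\int_0^{2\ve}\theta(x,r)^2\,\frac{dr}r\,d\mu(x).$$
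\end{lemma}

\begin{proof}
Let
$$N(x)=\frac x{\max(|x|,\delta)^{s+1}}-\frac x{\max(|x|,\ve)^{s+1}}.$$
At each $x$, the function $\RR_\delta\mu-\RR_\ve\mu$ differs from $N*\mu$ by at most $\theta(x,\delta)+\theta(x,\ve)$. Since $\theta(x,a)^2\lesssim\int_a^{2a}\theta(x,r)^2\,dr/r$ for every $a>0$, it is enough to estimate $N*\mu$.

The kernel $N$ is odd and Lipschitz, it vanishes for $|x|\geq\ve$, and it satisfies $|N(x)|\leq|x|^{-s}$ and $|\nabla N(x)|\lesssim|x|^{-s-1}$. The measure $\mu$ has no atoms because $\WW(\mu)<\infty$. So, by \eqref{eqsym} and symmetry, it suffices to integrate $|p_N|$ over the triples with
$$0<a:=|x-y|\leq b:=|x-z|\leq|y-z|.$$
Write
$$p_N=N(x-y)\cdot\bigl[N(x-z)-N(y-z)\bigr]+N(z-x)\cdot N(z-y).$$
This vanishes if $b\geq\ve$. The segment $[x-z,y-z]$ is at distance at least $b/2$ from the origin. Thus, with $\gamma=\min(1,s)$,
$$|p_N|\lesssim\frac{a^{1-s}}{b^{1+s}}+\frac1{b^{2s}}\lesssim\Bigl(\frac ab\Bigr)^\gamma\frac1{(ab)^s}\approx\int_b^{2b}\!\!\int_a^{2a}\Bigl(\frac r{r'}\Bigr)^\gamma\frac1{(rr')^s}\,\frac{dr}r\,\frac{dr'}{r'}.$$
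For fixed $x$, the integral in $y$ and $z$ is therefore at most a constant times
$$\iint_{\substack{0<r,r'\leq2\ve\\ r\leq2r'}}\Bigl(\frac r{r'}\Bigr)^\gamma\theta(x,r)\,\theta(x,r')\,\frac{dr}r\,\frac{dr'}{r'}\lesssim\int_0^{2\ve}\theta(x,r)^2\,\frac{dr}r,$$
where we used $2\,\theta(x,r)\,\theta(x,r')\leq\theta(x,r)^2+\theta(x,r')^2$.
\end{proof}

\subsection{The operators $P_t$ and $L_\eta$}

In this subsection and in Section 3 we assume that $d\geq2$. Set
$$\beta=\frac{d+1-s}2,\qquad\text{so that}\quad\frac12<\beta<1.$$
Let $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $P_tu=g_t*u$. Recall that $g_t*g_{t'}=g_{t+t'}$ and
\begin{equation}\label{eqgauss}
|\nabla g_t|\lesssim t^{-1/2}g_{2t},\qquad|\Delta g_t|\lesssim t^{-1}g_{2t}.
\end{equation}
For $\eta>0$ the kernel $k_\eta=\int_\eta^\infty g_t\,t^{-1-\beta}\,dt$ is positive, even and integrable. The operator
$$L_\eta u(x)=\int\bigl(u(x)-u(y)\bigr)\,k_\eta(x-y)\,dy=\int_\eta^\infty\bigl(u(x)-P_tu(x)\bigr)\,\frac{dt}{t^{1+\beta}}$$
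is a truncation of a multiple of $(-\Delta)^\beta$. It is bounded on every $L^p$ and it commutes with derivatives. For a bounded vector field $v$ we put
$$\Gamma_\eta(v)(x)=\int|v(x)-v(y)|^2\,k_\eta(x-y)\,dy.$$
Expanding the square, one finds that
\begin{equation}\label{eqgamma}
\Gamma_\eta(v)=2\,v\cdot L_\eta v-L_\eta(|v|^2).
\end{equation}

Let $X$ be the Banach space of the real functions $u\in C^1(\R^d)$ for which
$$\|u\|_X=\|u\|_\infty+\|\nabla u\|_\infty+\|\nabla u\|_2<\infty.$$
This is a Banach algebra containing the constants. Each $u\in X$ with $\inf u>0$ is invertible in $X$, and $L_\eta$ is bounded on $X$. Finally, for $u\in X$ and $\eta\geq0$, we define
$$J_\eta(u)=\int_\eta^\infty\!\!\int|\Delta P_tu|^3\,dx\;t^{1-\beta}\,dt.$$

\section{The flow}

This section is devoted to the following inequality.

\begin{lemma}\label{lemmain}
Let $\eta,m>0$, and let $u_0\in X$ satisfy $\inf(m+L_\eta u_0)>0$. Then
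$$J_\eta(u_0)\lesssim\int|\nabla u_0|^2\,(m+L_\eta u_0)\,dx,$$
with a constant independent of $\eta$ and $m$.
\end{lemma}

We fix $\eta$ and drop it from $k_\eta$, $L_\eta$, $\Gamma_\eta$ and $J_\eta$. A dot stands for the derivative with respect to the time $\tau$. Two auxiliary results are needed. The first one provides the flow.

\begin{lemma}\label{lemflow}
Under the assumptions of Lemma \ref{lemmain}, there are $u\in C^1([0,\infty);X)$ and constants $0<w_-\leq w_+<\infty$ such that $u(0)=u_0$ and, for all $\tau\geq0$,
$$\dot u=\frac1{m+Lu},\qquad w_-\leq\frac1{m+Lu}\leq w_+.$$
\end{lemma}

The second one is a pointwise comparison of square functions, of a kind familiar from Littlewood--Paley theory \cite[Chapters IV and V]{St}.

\begin{lemma}\label{lemsquare}
For every $u\in X$ and $x\in\R^d$,
\begin{equation}\label{eqsquare}
\int_\eta^\infty P_{2t}\bigl(|\Delta P_tu|^2\bigr)(x)\,t^{-\beta}\,dt\lesssim\Gamma(\nabla u)(x),
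\end{equation}
with a constant independent of $\eta$. Moreover,
\begin{equation}\label{eqcrude}
J(u)\leq C(\eta)\,\|\nabla u\|_2\int\Gamma(\nabla u)\,dx\leq C'(\eta)\,\|\nabla u\|_2^3.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemmain} using Lemmas \ref{lemflow} and \ref{lemsquare}]
Let $u$ be given by Lemma \ref{lemflow}, and write
$$\rho=m+Lu,\qquad w=\frac1\rho,\qquad v=\nabla u,\qquad\EE(\tau)=\int|v|^2\rho\,dx\geq0.$$
Since $\dot u=w$ and $\nabla\rho=Lv$, we have
$$\dot\rho=Lw,\qquad\dot v=\nabla w=-w^2Lv.$$
Here $v$ is a $C^1$ curve in $L^2$ and $\rho$ is a $C^1$ curve in $L^\infty$, so $\EE$ is of class $C^1$. As $k$ is even, $\int|v|^2Lw\,dx=\int w\,L(|v|^2)\,dx$. Together with \eqref{eqgamma}, this gives the monotonicity formula
\begin{equation}\label{eqmono}
\dot\EE=\int\bigl(-2w\,v\cdot Lv+|v|^2Lw\bigr)\,dx=-\int w\,\Gamma(v)\,dx.
\end{equation}

Next we differentiate $J(u)$. By \eqref{eqcrude}, the linear map $u\mapsto\Delta P_tu$ is bounded from $X$ to $L^3(\R^d\times(\eta,\infty),\,t^{1-\beta}dx\,dt)$, so $J$ is of class $C^1$ on $X$. Since $w>0$, \eqref{eqgauss} yields $|\Delta P_tw|\lesssim t^{-1}P_{2t}w$. By the symmetry of $P_{2t}$, \eqref{eqsquare} and \eqref{eqmono},
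\begin{align*}
\Bigl|\frac d{d\tau}J(u)\Bigr|&\leq3\int_\eta^\infty\!\!\int|\Delta P_tu|^2\,|\Delta P_tw|\,dx\;t^{1-\beta}\,dt\\
&\lesssim\int w\int_\eta^\infty P_{2t}\bigl(|\Delta P_tu|^2\bigr)\,t^{-\beta}\,dt\,dx\lesssim\int w\,\Gamma(v)\,dx=-\dot\EE.
\end{align*}
Integrating, we get
\begin{equation}\label{eqint}
J(u_0)\leq J(u(\tau))+C\,\EE(0)\qquad\text{for all }\tau\geq0,
\end{equation}
where $C$ depends only on $s$ and $d$.

It remains to get rid of $J(u(\tau))$. From \eqref{eqmono} and the bounds for $w$ we obtain
$$\|v(\tau)\|_2^2\leq w_+\,\EE(0),\qquad w_-\int_0^\infty\!\!\int\Gamma(v)\,dx\,d\tau\leq\EE(0)<\infty.$$
So there are times $\tau_j$ with $\int\Gamma(v(\tau_j))\,dx\to0$, and then $J(u(\tau_j))\to0$ by \eqref{eqcrude}. Now \eqref{eqint} gives $J(u_0)\leq C\,\EE(0)$, which is the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemflow}]
The set $U=\{u\in X:\inf(m+Lu)>0\}$ is open in $X$. The map $u\mapsto(m+Lu)^{-1}$ is smooth from $U$ to $X$, because inversion in a Banach algebra is smooth. Picard's theorem gives a maximal solution $u\in C^1([0,T);U)$. With $\kappa=\int k\,dx$, the function $w=(m+Lu)^{-1}$ satisfies
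$$\dot w=-w^2Lw=w^2\,(k*w-\kappa w).$$
Fix $T'<T$ and a constant $A$ such that $A\geq\kappa w^2$ on $\R^d\times[0,T']$. Both $h=w$ and $h=-w$ satisfy there
$$\frac d{d\tau}\bigl(e^{A\tau}h\bigr)=e^{A\tau}\bigl[(A-\kappa w^2)\,h+w^2\,k*h\bigr]\leq A\,e^{A\tau}\sup_xh.$$
Thus the continuous function $M(\tau)=e^{A\tau}\sup_xh(x,\tau)$ satisfies $M(\tau)\leq M(0)+A\int_0^\tau M$. Gr\"onwall's inequality, which requires no sign condition on $M$, gives $M(\tau)\leq e^{A\tau}M(0)$. That is,
$$w_-:=\inf_xw(x,0)\leq w\leq\sup_xw(x,0)=:w_+\qquad\text{on }\R^d\times[0,T).$$

As $\nabla w=-w^2L\nabla u$, it follows that
$$\|\dot u\|_X=\|w\|_X\leq w_++2\kappa\,w_+^2\,\|u\|_X.$$
If $T$ were finite, then $u$ and $\dot u$ would be bounded in $X$, and $u(\tau)$ would have a limit in $X$ as $\tau\to T$. The limit would lie in $U$, since $m+Lu\geq1/w_+$. This contradicts maximality, so $T=\infty$.
\end{proof}

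\begin{proof}[Proof of Lemma \ref{lemsquare}]
Let $v=\nabla u$. Since $\nabla g_t$ has integral zero, for all $x$ and $y$ we have
$$\Delta P_tu(y)=\int\nabla g_t(y-z)\cdot v(z)\,dz=\int\nabla g_t(y-z)\cdot\bigl(v(z)-v(x)\bigr)\,dz.$$
By \eqref{eqgauss} and Cauchy--Schwarz,
$$|\Delta P_tu(y)|^2\lesssim\frac1t\int g_{2t}(y-z)\,|v(z)-v(x)|^2\,dz.$$
Multiplying by $g_{2t}(x-y)$ and integrating in $y$, we get
$$P_{2t}\bigl(|\Delta P_tu|^2\bigr)(x)\lesssim\frac1t\int g_{4t}(x-z)\,|v(z)-v(x)|^2\,dz.$$
This implies \eqref{eqsquare}, because $\int_\eta^\infty g_{4t}\,t^{-1-\beta}\,dt\leq4^\beta k$.

Integration of \eqref{eqsquare} in $x$ gives
$$\int_\eta^\infty\|\Delta P_tu\|_2^2\,t^{-\beta}\,dt\lesssim\int\Gamma(v)\,dx\leq4\,\|k\|_1\|v\|_2^2.$$
Further, since $d\geq2$, for $t\geq\eta$ we have
$$t\,\|\Delta P_tu\|_\infty\leq t\,\|\nabla g_t\|_2\,\|v\|_2\lesssim t^{\frac12-\frac d4}\|v\|_2\leq\eta^{\frac12-\frac d4}\|v\|_2.$$
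The last two estimates yield \eqref{eqcrude}.
\end{proof}

\section{Measures with a smooth density}

We identify a function $f\geq0$ with the measure $f\,dx$. If $f\in C_c^\infty(\R^d)$, the integral $\RR f=K*f$ converges absolutely, because $s<d$.

\begin{lemma}\label{lemsmooth}
Let $d\geq1$ and $d-1<s<d$. For every non-negative $f\in C_c^\infty(\R^d)$,
$$\WW(f)\lesssim\int|\RR f|^2f\,dx.$$
\end{lemma}

\begin{proof}[Proof for $d\geq2$]
Define $u$ by $\widehat u(\xi)=|\xi|^{-2\beta}\widehat f(\xi)$, with the Fourier transform normalized so that $\widehat{g_t}(\xi)=e^{-t|\xi|^2}$. As $2\beta<d$, the function $\widehat u$ is integrable, and $u=c\,|x|^{2\beta-d}*f=c\,|x|^{1-s}*f$ with $c>0$ (see \cite[Chapter V]{St}). Hence
$$\nabla u=c\,(1-s)\,\RR f.$$
This function is bounded and is $O(|x|^{-s})$ at infinity. Since $2s>2(d-1)\geq d$, it follows that $u\in X$. We will show that
\begin{equation}\label{eqchain}
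\WW(f)\lesssim J_0(u)\lesssim\int|\nabla u|^2f\,dx.
\end{equation}

We start with the second inequality. The multiplier of $L_\eta$ is $\int_\eta^\infty(1-e^{-t|\xi|^2})\,t^{-1-\beta}\,dt$. As $\eta\to0$ it increases to $c_\beta|\xi|^{2\beta}$, with $0<c_\beta<\infty$ because $0<\beta<1$. So $\widehat{L_\eta u}\to c_\beta\widehat f$ in $L^1$, and
$$m_\eta:=\eta+\|L_\eta u-c_\beta f\|_\infty\to0\qquad\text{as }\eta\to0.$$
Since $f\geq0$, we have $\eta\leq m_\eta+L_\eta u\leq c_\beta f+2m_\eta$. Thus Lemma \ref{lemmain} gives
$$J_\eta(u)\lesssim\int|\nabla u|^2f\,dx+m_\eta\|\nabla u\|_2^2,$$
and it suffices to let $\eta\to0$.

The first inequality in \eqref{eqchain} is a standard comparison of Besov norms, which we prove directly. Write $\mu=f\,dx$. For $y\in B(x,r)$ we have $B(x,r)\subset B(y,2r)$. Averaging over such $y$ and using Fubini's theorem,
$$\int\mu(B(x,r))^2\,d\mu(x)\lesssim r^{-d}\int\mu(B(y,2r))^3\,dy\lesssim r^{2d}\,\|P_{r^2}f\|_3^3.$$
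Recalling that $d-s=2\beta-1$, we deduce that
\begin{equation}\label{eqbesov}
\WW(f)\lesssim\int_0^\infty\|P_tf\|_3^3\;t^{2\beta-2}\,dt.
\end{equation}
The identity $\int_0^\infty e^{-\sigma|\xi|^2}\sigma^{-\beta}\,d\sigma=c\,|\xi|^{2\beta-2}$ and Fourier inversion give
$$P_tf=-c^{-1}\int_0^\infty\Delta P_{t+\sigma}u\,\frac{d\sigma}{\sigma^\beta}=-c^{-1}\int_1^\infty t^{1-\beta}\,\Delta P_{\lambda t}u\,\frac{d\lambda}{(\lambda-1)^\beta}.$$
For each $\lambda$, a change of variables shows that
$$\int_0^\infty\bigl\|t^{1-\beta}\Delta P_{\lambda t}u\bigr\|_3^3\;t^{2\beta-2}\,dt=\lambda^{\beta-2}J_0(u).$$
By \eqref{eqbesov} and Minkowski's inequality,
$$\WW(f)^{1/3}\lesssim J_0(u)^{1/3}\int_1^\infty\frac{\lambda^{(\beta-2)/3}}{(\lambda-1)^\beta}\,d\lambda.$$
The last integral converges at $1$ because $\beta<1$, and at infinity because $\beta>1/2$. This proves \eqref{eqchain}.
\end{proof}

\begin{proof}[Proof for $d=1$]
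Here $0<s<1$ and the symmetrized kernel is positive, as observed by Prat \cite{P1}. Let $a\leq b$ be the two gaps between consecutive points of a triple $x,y,z$ of distinct real numbers. By concavity, $(a+b)^s-b^s\leq(2^s-1)\,a^s$. Therefore
$$p_K(x,y,z)=\frac{a^s+b^s-(a+b)^s}{a^s\,b^s\,(a+b)^s}\geq\frac{2-2^s}{b^s(a+b)^s}\gtrsim\frac1{\max(|x-y|,|x-z|)^{2s}}.$$
The lemma follows from \eqref{eqsym} and \eqref{eqtriple}.
\end{proof}

\section{Proof of Main Theorem}

By Lemma \ref{lemcubes}, Theorem \ref{teomain} is a consequence of Theorem \ref{teogen}, which we now prove.

If $\WW(\mu)<\infty$, Lemma \ref{lemupper} shows that $\RR_\ve\mu$ is Cauchy in $L^2(\mu)$ as $\ve\to0$. Letting $\ve\to\infty$ in the same lemma, we get the last inequality in \eqref{eqgen}.

To prove the first inequality in \eqref{eqgen}, we may assume that $\liminf_{\delta\to0}\|\RR_\delta\mu\|_{L^2(\mu)}$ is finite. Take a non-negative $\vphi\in C_c^\infty(\R^d)$, supported in $B(0,1/4)$ and with integral one. Put $\vphi_\delta=\delta^{-d}\vphi(\cdot/\delta)$ and $f_\delta=\vphi_\delta*\mu$. For $|h|\leq\delta/4$ and all $z\in\R^d$,
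$$\bigl|K*\vphi_\delta(z+h)-K(z)\,\chi_{\{|z|>\delta\}}\bigr|\lesssim\frac\delta{\max(|z|,\delta)^{s+1}}.$$
Indeed, for $|z|\leq\delta$ this follows from $\|K*\vphi_\delta\|_\infty\lesssim\delta^{-s}$, and for $|z|>\delta$ from the bound $|\nabla K|\lesssim|z|^{-s-1}$ on $B(z,\delta/2)$. Consequently,
$$|\RR f_\delta(x+h)-\RR_\delta\mu(x)|\lesssim\int\frac{\delta\,d\mu(y)}{\max(|x-y|,\delta)^{s+1}}=(s+1)\int_\delta^\infty\theta(x,r)\,\frac{\delta\,dr}{r^2}.$$
Note that $\delta\,dr/r^2$ is a probability measure on $(\delta,\infty)$. By Lemma \ref{lemsmooth} and Cauchy--Schwarz,
$$\WW(f_\delta)\lesssim\iint|\RR f_\delta(x+h)|^2\,\vphi_\delta(h)\,dh\,d\mu(x)\lesssim\|\RR_\delta\mu\|_{L^2(\mu)}^2+e(\delta),$$
where
$$e(\delta)=\int\!\!\int_\delta^\infty\frac\delta r\,\theta(x,r)^2\,\frac{dr}r\,d\mu(x)\leq C_0^2\,\mu(\R^d).$$

The measures $f_\delta\,dx$ converge weakly to $\mu$, and the kernel in \eqref{eqtriple} is non-negative and lower semicontinuous. Hence
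\begin{equation}\label{eqlast}
\WW(\mu)\leq\liminf_{\delta\to0}\WW(f_\delta)\lesssim\liminf_{\delta\to0}\Bigl(\|\RR_\delta\mu\|_{L^2(\mu)}^2+e(\delta)\Bigr).
\end{equation}
Since $e(\delta)$ is bounded, this shows first that $\WW(\mu)<\infty$. Then $e(\delta)\to0$ by dominated convergence, and \eqref{eqlast} becomes
$$\WW(\mu)\lesssim\liminf_{\delta\to0}\|\RR_\delta\mu\|_{L^2(\mu)}^2,$$
with a constant that does not depend on $C_0$. This completes the proof of Theorems \ref{teogen} and \ref{teomain}. \qed

\end{document}
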